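\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\om}{\underline{\omega}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\newcommand{\hh}{\hat h}

\begin{document}

\title{A short proof that $M\setminus L$ is not closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lima, Matheus, Moreira and Vieira found an explicit sequence in the Markov spectrum $M$ which avoids the Lagrange spectrum $L$ and converges to $1+3/\sqrt2\in L$. We give a short, self-contained proof of their theorem. Their lists of excluded strings are replaced by one estimate, which says that a change on the left of the relevant periodic word cannot compensate for a change on its right.
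\end{abstract}

\maketitle

\section{Introduction}

The Lagrange spectrum $L$ records how well irrational numbers can be approximated by rationals, and the Markov spectrum $M$ records the minima of indefinite binary quadratic forms. They are closed subsets of $\mathbb R$, and $L\subset M$. The book of Cusick and Flahive \cite{CF} covers the classical theory.

Freiman \cite{Fr68} proved in 1968 that the inclusion is strict. Much later, Matheus and Moreira described several portions of $M\setminus L$ in detail (see \cite{MM} and its references). These portions are closed, and T.~Bousch asked if the same holds for the whole of $M\setminus L$. After a first attempt near $3$ in \cite{LMMV1}, Lima, Matheus, Moreira and Vieira \cite{LMMV} answered in the negative, with an explicit sequence in $M\setminus L$ tending to $1+3/\sqrt2$. Their proof excludes the unwanted extensions of a string one block at a time, and takes about forty lemmas. A second negative answer follows from the theorem $\inf(M\setminus L)=3$, due to Erazo and the same four authors \cite{ELMMV}. That proof uses non-explicit words, a probabilistic argument and the Baker--W\"ustholz theorem.

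This note gives a short proof of the main theorem of \cite{LMMV}. We fix some notation before stating it.

\subsection{Words and continued fractions}

A subscript denotes repetition, so that $12_3=1222$, and a bar denotes periodic repetition. In a bi-infinite word, an asterisk marks position $0$. The transpose (reversal) of a word $w$ is $w^T$.

A \emph{tail} is a sequence $\alpha=\alpha_1\alpha_2\dots$ of $1$'s and $2$'s, and $[\alpha]:=[0;\alpha_1,\alpha_2,\dots]$. Since $[a\alpha]=1/(a+[\alpha])$, prefixing a letter to two tails reverses their order. Starting from $[\alpha]>1/3$, the same formula gives
\begin{equation}\label{e.crude}
[\alpha]<3/4,\qquad [2\alpha]<3/7,\qquad [1\alpha]>4/7,\qquad [11\alpha]<7/11 .
\end{equation}

\subsection{The two spectra}

For a bi-infinite word $\theta$ of positive integers, put
$$\lambda_i(\theta):=[\theta_i;\theta_{i+1},\dots]+[0;\theta_{i-1},\theta_{i-2},\dots],\qquad m(\theta):=\sup_{i\in\mathbb Z}\lambda_i(\theta).$$
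We use the classical descriptions of the spectra \cite[Chapters 1 and 3]{CF}, which also serve as definitions in \cite{LMMV}: $M$ is the set of finite \emph{Markov values} $m(\theta)$, and $L$ is the closure of $\{m(\theta):\theta\text{ periodic}\}$. Nothing else is taken from the literature without proof.

\subsection{Statement of the theorem}

Let $\om_k:=2_{2k-1}\,1\,2_{2k}\,1\,2_{2k+1}\,1$, and let $\om_k^*$ be this string with the asterisk on its first letter. The words studied in \cite{LMMV} are
$$\theta(\om_k):=\overline{\om_k}\;\om_k^*\;\overline{\om_k},\qquad
\gamma_k^1:=\overline{\om_k}\;\om_k^*\;2_{2k-1}\,1\,2_{2k}\,1\,2_{2k-1}\,1\,1\,\overline2 .$$

\begin{theorem}\label{t.main}
The following statements hold.
\begin{itemize}
\item $m(\theta(\om_k))<m(\gamma_k^1)<m(\theta(\om_{k-1}))$ for every $k\ge3$.
\item $m(\theta(\om_k))\to1+3/\sqrt2$ as $k\to\infty$, and so $1+3/\sqrt2\in L$.
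\item $m(\gamma_k^1)\in M\setminus L$ for every $k\ge3$.
\end{itemize}
Hence $M\setminus L$ accumulates at the point $1+3/\sqrt2$ of $L$, and is not closed.
\end{theorem}

\begin{remark}
In \cite{LMMV} the third item is proved for $k\ge4$, as is the fact that $m(\theta(\om_k))$ is isolated in $L$. Here both are obtained for $k\geq 3$, with an explicit isolating interval: see \eqref{e.isolated}.
\end{remark}

\subsection{Method and organisation}

We keep the general scheme of \cite{LMMV}, local uniqueness followed by replication. It goes back to Freiman and Flahive, and was developed by Matheus and Moreira; see \cite{MM}. What changes is the proof of each step.

Section \ref{s.prelim} introduces a coordinate on tails in which prefixing a $2$ is exactly linear, and prefixing a $1$ is almost affine. This is the classical diagonalisation behind Binet's formula for Pell numbers. The view of local uniqueness as an injectivity property of almost affine Cantor sets appears, near $3$, in \cite{ELMMV}.

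Section \ref{s.unique} contains the main point. In this coordinate, the effect on $\lambda_0$ of a departure from $\theta(\om_k)$ can be read off by counting the $1$'s and $2$'s that precede it. The $1$'s on the two sides of $\theta(\om_k)$ interlace, and this prevents the left and right effects from cancelling. A single argument thus determines five blocks of $2$'s on each side, and no separate extension step is needed.

Replication, in Section \ref{s.rep}, then reduces to a check of signs. It rests on an observation recorded in \cite{MM}: when the period is odd, a modification raises the value in one of two consecutive periods. Section \ref{s.end} completes the proof.

\section{Preliminaries}\label{s.prelim}

\subsection{Regular words}

Call a word or a tail \emph{regular} if its letters are $1$'s and $2$'s and it does not contain $121$. We start with the same reduction as \cite{LMMV}. Put $\Lambda:=1+3/\sqrt2=3.1213\ldots$

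\begin{lemma}\label{l.regular}
If $m(\theta)\le22/7$, then $\theta$ is regular. If $\theta$ is regular and $\lambda_0(\theta)\ge\Lambda$, then $\theta=\dots212^*2\dots$ up to transposition.
\end{lemma}

\begin{proof}
If $m(\theta)\le22/7$, all letters are at most $3$, and a letter $3$ would give a value above $3+\frac14+\frac14$. By \eqref{e.crude}, the string $12^*1$ gives $\lambda_0>22/7$, while each of $1^*$, $22^*2$ and $112^*2$ gives $\lambda_0<2+\frac37+\frac7{11}<\Lambda$.
\end{proof}

\subsection{A linearising coordinate}

Let $s:=\sqrt2-1=[\overline2]$ and
$$\rho:=s^2=0.17157\ldots,\quad \kappa:=\frac8{(3+\sqrt2)^2}=0.41056\ldots,\quad c:=\frac s{3+\sqrt2}=0.09383\ldots$$
The fixed points of $x\mapsto1/(2+x)$ are $s$ and $-1/s$. We define the \emph{coordinate} of a tail and the \emph{heights} of a bi-infinite word by
$$z(\alpha):=\frac1c\cdot\frac{s-[\alpha]}{s^{-1}+[\alpha]},\qquad
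h_i(\theta):=\frac{\lambda_i(\theta)-\Lambda}{\sqrt2\,c},\qquad
h(\theta):=\frac{m(\theta)-\Lambda}{\sqrt2\,c}.$$
Note that $z(\alpha)$ is a decreasing function of $[\alpha]$. Finally, let
$$H(x):=1+\frac{\kappa x}{1-\kappa x/8},\qquad f(x):=\frac x{1-cx},\qquad g(x):=\frac x{1+cx}.$$

\begin{lemma}\label{l.coord}
For all tails $\alpha$ and $\beta$,
$$z(2\alpha)=-\rho z(\alpha),\qquad z(1\alpha)=-H(z(\alpha)),\qquad h_0(\alpha^T12^*\beta)=f(z(\alpha))-2g(z(\beta)).$$
\end{lemma}

\begin{proof}
Put $x=[\alpha]$ and $u=cz(\alpha)$. The first identity follows from
$$s-\frac1{2+x}=-s\,\frac{s-x}{2+x},\qquad s^{-1}+\frac1{2+x}=s^{-1}\,\frac{s^{-1}+x}{2+x}.$$
Solving for $x$ in terms of $u$ gives
$$[\alpha]=s-\frac{2\sqrt2\,u}{1+u},\qquad [1\alpha]=\frac1{\sqrt2}+\frac{\sqrt2\,u}{1-u}.$$
As $\lambda_0=2+[1\alpha]+[\beta]$ and $\Lambda=2+1/\sqrt2+s$, this proves the third identity. Substituting the value of $[1\alpha]$ in the definition of $z$ gives the second:
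\[z(1\alpha)=-\frac1c\cdot\frac{s+(3-\sqrt2)u}{3+\sqrt2-(1+\sqrt2)u}=-\frac{1+7\kappa z(\alpha)/8}{1-\kappa z(\alpha)/8}.\qedhere\]
\end{proof}

\begin{lemma}\label{l.table}
The coordinate of a regular tail lies in the following interval, according to how the tail begins.
$$\begin{array}{c|c|c|c}
1\dots&12_4\dots&2\dots&22\dots\\ \hline
{[-1.003,-0.6]}&[-1.003,-0.999]&[-0.03,0.18]&[-0.03,0.006]
\end{array}$$
Moreover, a regular tail beginning with $2_n$ has $|z|\le1.003\rho^n$. For $n\ge4$ this is less than $0.001$.
\end{lemma}

\begin{proof}
From $1/3<[\alpha]<3/4$ we get $|z(\alpha)|<1.2$. On this range $f$, $g$ and $H$ are increasing and $H$ is positive, so tails beginning with $1$ have negative coordinate.

If $1\alpha$ is regular, then $\alpha=\overline2$, or $\alpha=2_n1\dots$ with $n\ne1$. Hence $z(\alpha)\le1.2\rho^3$, and $z(1\alpha)\ge-H(1.2\rho^3)>-1.003$. Thus $|z|<1.003$ on all regular tails, which in turn gives $z(1\alpha)<-H(-1.003)<-0.6$. Multiplying by powers of $-\rho$ gives the claims on tails beginning with $2$. The second column follows from $H(-0.001)>0.999$.
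\end{proof}

\subsection{First estimates of heights}

From now on we fix $k\ge3$ and put
$$p:=6k+3,\qquad r:=\rho^{2k-2},\qquad \varepsilon:=0.04\,\kappa^4\rho^{10k+1},\qquad \hh:=h_0(\theta(\om_k)).$$
The odd number $p$ is the length of $\om_k$. We have $r<0.0009$ and $\varepsilon<0.04r$.

\begin{lemma}\label{l.first}
Let $\theta$ be regular.
\begin{itemize}
\item[i)] If $\theta=\dots2_{2k-1}12^*2_{b-1}1\dots$ with $b$ odd and $b\le2k-3$, then $h_0(\theta)>3r$.
\item[ii)] If $\theta=\dots12_a12^*2_{b-1}1\dots$, where $a,b\in\{2k-1,2k,2k+1\}$ are distinct and $(a,b)\ne(2k+1,2k-1)$, then $h_0(\theta)<1.99r$.
\item[iii)] $1.99r<\hh<2.1r$. In particular, $0<\hh-\varepsilon<\hh+\varepsilon<3r$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the word in question as $\alpha^T12^*\beta$, and put $x=z(\alpha)$ and $y=z(\beta)$. We use Lemmas \ref{l.coord} and \ref{l.table}.

In i), $|x|<r$ and $y\le-0.6\rho^{2k-4}<-20r$. Since $f(x)\ge x$ and $g(y)\le y$, we get $h_0\ge x-2y>3r$.

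In ii) and iii), $|x|,|y|\le1.003r$, so $h_0$ differs from $x-2y$ by less than $0.001r$. If $b\ge2k$ in ii), then $|x|,|y|\le1.003\rho r$ and $h_0<r$. Otherwise $(a,b)=(2k,2k-1)$, so $x\le-0.6\rho^2r<-0.017r$ and $-2y\le2.006r$. In iii), $0<x<0.006r$ and $1.998r\le-2y\le2.006r$.
\end{proof}

\section{Local uniqueness}\label{s.unique}

Write $\theta(\om_k)=\ha^T12^*\hb$. The tails $\ha$ and $\hb$ have period $p$, and their $1$'s are at the following positions.
\begin{equation}\label{e.ones}
\begin{array}{c|ccccccc}
\hb&2k-1&4k&6k+2&8k+2&10k+3&12k+5&\dots\\ \hline
\ha&2k+2&4k+3&6k+3&8k+5&10k+6&12k+6&\dots
\end{array}
\end{equation}
Both tails begin with $2_4$, and each of their $1$'s is followed by $2_5$. Our aim is the following statement.

\begin{theorem}\label{t.unique}
If $\theta=\alpha^T12^*\beta$ is regular and $|h_0(\theta)-\hh|<\varepsilon$, then $\alpha$ and $\beta$ share their first $10k+6$ letters with $\ha$ and $\hb$, respectively.
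\end{theorem}

By Lemma \ref{l.coord}, $h_0(\theta)-\hh=\Delta_--2\Delta_+$, where
$$\Delta_-:=f(z(\alpha))-f(z(\ha)),\qquad \Delta_+:=g(z(\beta))-g(z(\hb)).$$
We estimate these two terms separately, and then show that they cannot cancel.

\subsection{Size and sign of a deviation}

Give the letter $1$ the weight $\kappa$ and the letter $2$ the weight $\rho$. Let $A_i$ and $B_i$ be the products of the weights of the first $i$ letters of $\ha$ and of $\hb$, respectively. By \eqref{e.ones}, $\varepsilon=0.04A_{10k+5}$.

\begin{lemma}\label{l.dev}
Let $\theta=\alpha^T12^*\beta$ be regular, with $\alpha_1=\beta_1=2$. Suppose that $\alpha$ and $\ha$ share their first $i$ letters, where $i\le2p$.
\begin{itemize}
\item[i)] We have $|\Delta_-|\le1.2A_i$. If $\ha_{i+1}=\ha_{i+2}=2$, then $|\Delta_-|\le1.02A_i$.
\item[ii)] If $\ha_{i+1}=2$ and $\alpha_{i+1}=1$, then $(-1)^i\Delta_-\le-0.53A_i$.
\item[iii)] If $\ha_{i+1}=1$ and $\alpha_{i+1}=2$, then $(-1)^i\Delta_-\ge0.9A_i$.
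\end{itemize}
The same holds with $\beta,\hb,\Delta_+,B_i$ in place of $\alpha,\ha,\Delta_-,A_i$.
\end{lemma}

\begin{proof}
Write $\alpha=w\alpha'$ and $\ha=w\ha'$, where $w$ has length $i$. We have
$$f(x)-f(y)=\frac{x-y}{(1-cx)(1-cy)},\qquad H(x)-H(y)=\frac{\kappa(x-y)}{(1-\kappa x/8)(1-\kappa y/8)}.$$
Removing the letters of $w$ one at a time with Lemma \ref{l.coord}, we obtain
$$(-1)^i\Delta_-=A_i\,\frac{z(\alpha')-z(\ha')}{\Pi}.$$
Here $\Pi$ is the product of the factors $1-cz(\tau)$ for $\tau=\alpha,\ha$, and of the factors $1-\kappa z(\tau)/8$ for the tails $\tau$ of $\alpha$ and $\ha$ which follow a $1$ of $w$. For $\Delta_+$ the formula is the same, with $-c$ in place of $c$.

Since $w$ has at most six $1$'s, there are at most $14$ factors. With at most one exception, $\tau$ begins with $2_4$, and then the factor is within $10^{-4}$ of $1$. The possible exception is as follows.
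\begin{itemize}
\item If $w$ contains a $1$, it is the tail of $\alpha$ (or $\beta$) after the last $1$ of $w$. This tail cannot begin with $21$, so $-1.003\le z(\tau)\le0.006$.
\item Otherwise it is $\alpha$, which begins with $22$ by regularity (or $\beta$, which begins with $2$).
\end{itemize}
In each case Lemma \ref{l.table} puts the exceptional factor in $[0.997,1.052]$. Therefore $0.94<1/\Pi<1.01$.

It remains to read $d:=z(\alpha')-z(\ha')$ from Lemma \ref{l.table}. We always have $|d|\le1.183$, and $|d|\le1.009$ if $\ha'$ begins with $22$. In ii), $d\le-0.57$. In iii), $\ha'$ begins with $12_4$, so $d\ge0.969$.
\end{proof}

In particular, for $\theta$ as in the lemma, if $\beta$ and $\hb$ share their first $12k+2$ letters, then
\begin{equation}\label{e.far}
2|\Delta_+|\le2.4\,\kappa^5\rho^{12k-3}=60\kappa\rho^{2k-4}\varepsilon<\tfrac34\varepsilon .
\end{equation}

\subsection{Interlacing}

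\begin{lemma}\label{l.inter}
For every $l\ge1$ we have $B_l\ge A_l$, and one of the following holds:
\begin{itemize}
\item[(I)] $B_{l+1}=\rho A_l$ and $\ha_{l+1}=\ha_{l+2}=2$;
\item[(II)] $B_{l+1}=\kappa A_l$ and $\hb_{l+2}=\hb_{l+3}=2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e.ones}, the $n$-th $1$ of $\hb$ comes one or three places before the $n$-th $1$ of $\ha$. As $\kappa>\rho$, this gives $B_l\ge A_l$.

Let $t'$ be the first position after $l$ at which $\ha$ has a $1$, and let $t\in\{t'-1,t'-3\}$ be the position of the corresponding $1$ of $\hb$. If $t>l+1$, then $\hb_1\dots\hb_{l+1}$ has as many $1$'s as $\ha_1\dots\ha_l$, and $t'\ge l+3$. This is (I). Otherwise $l-2\le t\le l+1$. Since $\hb_t$ is followed by $2_5$, the string $\hb_1\dots\hb_{l+1}$ has exactly one more $1$ than $\ha_1\dots\ha_l$, and (II) holds.
\end{proof}

\subsection{Proof of Theorem \ref{t.unique}}

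Since $h_0(\theta)>\hh-\varepsilon>0$, Lemma \ref{l.regular} gives $\alpha_1=\beta_1=2$. Let $i\le\infty$ be the length of the longest common prefix of $\alpha$ and $\ha$, and let $j\le\infty$ be that of $\beta$ and $\hb$. Suppose that $l:=\min(i,j)\le10k+5$, and put $A:=A_l$. We claim that
$$|\Delta_--2\Delta_+|\ge0.04A.$$
As $0.04A\ge\varepsilon$, this contradicts the hypothesis. We follow the two alternatives of Lemma \ref{l.inter}, taking all bounds from Lemma \ref{l.dev}.

\smallskip
\emph{Case} (I), $j=l$. Here $2|\Delta_+|\ge1.06A$ and $|\Delta_-|\le1.02A$.

\smallskip
\emph{Case} (I), $j>l=i$. Here $|\Delta_-|\ge0.53A$ and $2|\Delta_+|\le2.4\rho A<0.42A$.

\smallskip
\emph{Case} (II), $j=l$. Either $\hb_{l+1}=1$, or $B_l=\kappa A/\rho>2A$. Both give $2|\Delta_+|\ge1.8A$, whereas $|\Delta_-|\le1.2A$.

\smallskip
\emph{Case} (II), $j>l=i$. Here $|\Delta_-|\ge0.53A$ and $2|\Delta_+|\le2.04\kappa A<0.84A$. If $\ha_{l+1}=1$, the first bound improves to $0.9A$. If $j\ge l+2$, the second improves to $2.4\kappa\rho A<0.17A$. Either improvement proves the claim. Otherwise $j=i+1$ and $\ha_{i+1}=\hb_{j+1}=2$. Then $\Delta_-$ and $\Delta_+$ have opposite signs by Lemma \ref{l.dev} ii), so $|\Delta_--2\Delta_+|\ge0.53A$. \qed

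\subsection{Locating the two Markov values}

\begin{proposition}\label{p.values}
We have $h(\theta(\om_k))=\hh<h(\gamma_k^1)<\hh+\varepsilon$.
\end{proposition}

\begin{proof}
Both words are regular. By Lemma \ref{l.regular}, a position of positive height is adjacent to an isolated $1$. In both words, every isolated $1$ separates two blocks of $2$'s with distinct lengths in $\{2k-1,2k,2k+1\}$. By Lemma \ref{l.first} ii) and iii), the height can therefore reach $\hh$ only at the positions $np$, with $n\in\mathbb Z$ for $\theta(\om_k)$ and $n\le1$ for $\gamma_k^1$. This proves $h(\theta(\om_k))=\hh$.

The word $\gamma_k^1$ agrees with $\theta(\om_k)$ up to position $12k+2$, and then has a $1$ in place of a $2$. Move its origin to $np$, where $n\le1$. Then $\alpha=\ha$, and $\beta$ shares exactly $12k+2-np$ initial letters with $\hb$. By Lemma \ref{l.dev} ii), $h_{np}(\gamma_k^1)-\hh=-2\Delta_+$ is negative for $n=1$ and positive for $n=0$. By \eqref{e.far}, it is less than $\frac34\varepsilon$ for all $n\le0$.
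\end{proof}

\section{Replication}\label{s.rep}

Call a regular word $\theta=\alpha^T12^*\beta$ \emph{admissible} if
$$\hh-\varepsilon<h_0(\theta)\le h(\theta)<\hh+\varepsilon .$$
We do not require the Markov value to be attained at position $0$. This allows us to apply local uniqueness again after a shift.

\begin{lemma}[Replication]\label{l.rep}
Every admissible word has $\alpha=\ha$.
\end{lemma}

\begin{proof}
Suppose not, and take a counterexample $\theta$ for which the length $i$ of the longest common prefix of $\alpha$ and $\ha$ is minimal. By Theorem \ref{t.unique}, $i\ge10k+6>p$. Put
$$n:=p\ \text{ if }\Delta_-<0,\qquad n:=2p\ \text{ if }\Delta_->0 .$$

We first check that $i\ge n$. Otherwise $\Delta_->0$ and $10k+6\le i\le12k+5$. By \eqref{e.ones}, Lemma \ref{l.dev} iii) excludes $i=12k+5$, and Lemma \ref{l.dev} ii) excludes even $i$. So $\alpha$ contains $2_{2k}12_b1$, where $b=i-10k-6$ is odd and at most $2k-3$. Lemma \ref{l.first} i), applied to a shift of $\theta^T$, gives $h(\theta)>3r>\hh+\varepsilon$, which is impossible.

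Thus $\theta$ agrees with $\theta(\om_k)$ at all positions from $-n-1$ to $10k+6$. Moving the origin to $-n$ gives a word $\theta'=(\alpha')^T12^*\beta'$. The tails $\alpha$ and $\ha$ are obtained from $\alpha'$ and $\ha$ by prefixing the same $n$ letters, each of which reverses the order. Since $p$ is odd, our choice of $n$ gives $z(\alpha')>z(\ha)>0$ in both cases. In particular $\alpha'_1=2$. Also, $\beta'$ shares at least $n+10k+6>12k+2$ initial letters with $\hb$. By \eqref{e.far},
$$h_0(\theta')>\hh-\tfrac34\varepsilon .$$
As $h(\theta')=h(\theta)$, the word $\theta'$ is admissible. But $\alpha'$ shares only $i-n$ initial letters with $\ha$, contrary to the choice of $i$.
\end{proof}

\section{End of the proof of Theorem \ref{t.main}}\label{s.end}

Let $k\ge3$. The word $\theta(\om_{k-1})$ is regular and has the form $\dots2_{2k-1}12^*2_{2k-4}1\dots$. Lemma \ref{l.first} and Proposition \ref{p.values} therefore give
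$$0<h(\theta(\om_k))<h(\gamma_k^1)<3\rho^{2k-2}<h(\theta(\om_{k-1})).$$
This proves the first item. It also shows that $m(\theta(\om_k))$ and $m(\gamma_k^1)$ tend to $\Lambda$. The words $\theta(\om_k)$ are periodic, so $\Lambda\in L$.

For the third item, let $I_k$ be the open interval with centre $m(\theta(\om_k))$ and radius $\sqrt2\,c\,\varepsilon$. By Lemma \ref{l.first} iii), $I_k\subset(\Lambda,22/7)$. Let $\theta$ be a periodic word with $m(\theta)\in I_k$. Its Markov value is attained at some position, so by Lemma \ref{l.regular} it is admissible after a shift and possibly a transposition. By Lemma \ref{l.rep}, it then agrees with $\theta(\om_k)$ at all negative positions. Both words are periodic, so they are equal. Since $I_k$ is open and $L$ is the closure of the set of Markov values of periodic words,
\begin{equation}\label{e.isolated}
L\cap I_k=\{m(\theta(\om_k))\}.
\end{equation}
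By Proposition \ref{p.values}, $m(\gamma_k^1)$ lies in $I_k$ and is not its centre. Hence $m(\gamma_k^1)\in M\setminus L$. \qed

\end{document}
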